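# Disjoint swaps: a short proof that a c.e. set without semilow complement can be effectively automorphic to a low set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholak and Epstein proved that some c.e. set without semilow complement is effectively automorphic to a low set. Their proof uses two pinball machines and Soare's Extension Theorem. We give a short direct proof in which the automorphism is induced by a product of disjoint transpositions. The same construction makes the first set high and the second superlow. We also give short proofs, without trees or injury, of their two theorems separating lowness properties in every nonlow c.e. degree.

## 1. Introduction

Let $\mathcal E$ be the lattice of computably enumerable (c.e.) sets under inclusion, and let $=^*$ denote equality up to a finite set. As in [2], an automorphism $\Theta$ of $\mathcal E$ is *effective* if there are computable functions $g,h$ such that, for all $e$,
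$$\Theta(W_e)=^*W_{g(e)}\qquad\text{and}\qquad\Theta^{-1}(W_e)=^*W_{h(e)}.$$
For a c.e. set $A$, put
$$H_A=\{e: W_e\not\subseteq A\}.$$
The complement $\overline A$ is *semilow* if $H_A\le_T\emptyset'$. A set $B$ is *low* if $B'\le_T\emptyset'$, and *superlow* if $B'$ has a computable approximation with a computably bounded number of changes.

### Previous results

Every low c.e. set has semilow complement. Soare [7] showed that if $\overline A$ is infinite and semilow, then the lattice of c.e. supersets of $A$ is effectively isomorphic to $\mathcal E$, modulo finite sets. Maass [4] characterized the sets for which this conclusion holds. Adapting work of Miller [5], Cholak and Epstein observed that every c.e. set with semilow complement is $\Delta^0_3$ automorphic to a low set.

Soare asked which sets are *effectively* automorphic to low sets. The main theorem of Cholak and Epstein [2, Theorem 3.2] rules out the natural answer:

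> There is a c.e. set that does not have semilow complement but is effectively automorphic to a low set.

Their proof is the only one I know of. It builds four arrays of c.e. sets on two pinball machines and diagonalizes using the Recursion Theorem. This gives a partial automorphism, which is completed by Soare's Extension Theorem [6].

### What is new

We prove their theorem directly, in the following stronger form.

**Theorem 1.** *There are c.e. sets $A,B$, a permutation $p$ of $\omega$ with $p=p^{-1}$ and $p(A)=B$, and a computable function $g$ such that:*

1. *$B$ is superlow.*
2. *$p(W_e)=^*W_{g(e)}$ for all $e$, so $p$ induces an effective automorphism of $\mathcal E$.*
3. *$H_A\equiv_T\emptyset''$, so $\overline A$ is not semilow and $A$ is high.*

The finite differences in (2), which are part of the definition of "effective", are unavoidable. Exact equality would give $H_A\le_m H_B\le_T\emptyset'$.

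The proof is in Section 2. It uses only the $s$-$m$-$n$ theorem, the Limit Lemma, Post's theorem, and the $\Pi^0_2$-completeness of $\mathrm{Inf}=\{i:W_i\text{ is infinite}\}$.

We keep the combinatorial idea of [2]: among sufficiently many witnesses, two have the same state, and one can put the smaller into $A$ and the larger into $B$. We also keep the standard device of delaying the enumeration of $W_e$ on finitely many witnesses. Three changes remove the remaining machinery.

* **The two numbers stay paired forever.** This defines the permutation outright, so no extension theorem is needed. The permutation is its own inverse, so only one direction needs checking.
* **The number entering $A$ determines the restraint that its partner must obey.** Each number enters $A$ only once, so lowness follows without initializations or counters.
* **We code $\mathrm{Inf}$ instead of diagonalizing.** This removes the Recursion Theorem and all waiting for approximations.

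Building an automorphism directly as a limit of permutations goes back to Martin's proof that hypersimplicity is not invariant; see [8, Chapter XV] and [9].

Section 3 is independent of Section 2. It gives short proofs of the two degree-theoretic separations [2, Theorems 4.1 and 5.1].

**Conventions.** We use a standard enumeration with $W_{e,s}\subseteq\{0,\dots,s-1\}$, and a computable pairing bijection with $\langle i,n\rangle\ge i$. *Column $i$* is the set $\{\langle i,n\rangle:n\in\omega\}$. A subscript $s$ denotes the value of an object at the start of stage $s$.

## 2. Proof of Theorem 1

### Construction

Fix a computable sequence $i_0,i_1,\dots$ in which each $i$ occurs exactly $|W_i|$ times. For example, list the pairs $(i,n)$ with $n\in W_i$ without repetition and take first coordinates.

For each $i$ we maintain a *pool* $F_i$ of $2^i+1$ numbers from column $i$, initially the least ones. We start with $A_0=B_0=\emptyset$ and $p_0=\mathrm{id}$. Let $r(x,s)$ be the largest oracle query made by any convergent computation $\Phi^{B_s}_{j,s}(j)$ with $j\le x$, or $0$ if there is no such query.

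**Stage $s$.** Let $i=i_s$. By the pigeonhole principle there are $x<y$ in $F_{i,s}$ such that
$$x\in W_{e,s}\iff y\in W_{e,s}\qquad\text{for all }e<i.\tag{$*$}$$
Take the lexicographically least such pair.

* If $y\le r(x,s)$, remove $y$ from the pool.
* If $y>r(x,s)$, *swap* $x$ and $y$: remove both from the pool, enumerate $x$ into $A$ and $y$ into $B$, and set $p_{s+1}(x)=y$ and $p_{s+1}(y)=x$.

Refill the pool with the least numbers in column $i$ that exceed $s$ and all earlier members of the pool. Nothing else changes.

A removed number never returns, so each number is swapped at most once. Hence $p=\lim_s p_s$ is a product of disjoint transpositions, and $p(A)=B$. Call a number *permanent* if it enters a pool and never leaves. Pool $i$ has at most $2^i+1$ permanent members, and none of them is in $A$.

### Verification

**Lemma 1.** *$B$ is superlow, and $\sup_s r(x,s)<\infty$ for every $x$.*

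*Proof.* A swap of $x<y$ at stage $s$ has $y>r(x,s)$. It can therefore destroy a convergent computation $\Phi^{B_s}_{j,s}(j)$ only if $x<j$. There are at most $j$ such swaps. So the natural approximation to $B'(j)$ changes at most $2j+1$ times and converges to the correct value. Moreover, at most $j+1$ different convergent computations appear for each $j$, which bounds $r(x,s)$ for fixed $x$. ∎

**Lemma 2.** *There is a computable $g$ with $p(W_e)=^*W_{g(e)}$ for all $e$.*

*Proof.* Define, uniformly in $e$,
$$W_{g(e)}=\bigl\{\,p_s(z): s\in\omega,\ z\in W_{e,s}\setminus(F_{0,s}\cup\dots\cup F_{e,s})\,\bigr\}.$$

First we show that $W_{g(e)}\subseteq p(W_e)$. Take $z,s$ as in the definition. If $p_s(z)=p(z)$, there is nothing to prove. Otherwise $p_s(z)=z$, and at some stage $t\ge s$ the number $z$ is swapped with some $z'$, say in pool $i$. Since $z<s$, and numbers added to pools from stage $s$ on exceed $s$, we have $z\in F_{i,s}$. Hence $i>e$. Now $(*)$ at stage $t$ gives $z'\in W_e$, so
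$$p_s(z)=z=p(z')\in p(W_e).$$

Conversely, suppose that $z\in W_e$ is not one of the finitely many permanent members of pools $0,\dots,e$. For all large $s$, the number $z$ is in $W_{e,s}$, lies outside these pools, and satisfies $p_s(z)=p(z)$. So $p(z)\in W_{g(e)}$. ∎

List $F_{i,s}$ as $a_{i,0,s}<\dots<a_{i,2^i,s}$. For $k\le 2^i$ and $t\in\omega$, define the uniformly c.e. sets
$$S_{i,k,t}=\{a_{i,k,s}:s\ge t\}.$$

**Lemma 3.** *$W_i$ is infinite if and only if $S_{i,k,t}\subseteq A$ for some $k\le 2^i$ and some $t$.*

*Proof.* If $W_i$ is finite, pool $i$ is eventually constant. Then every $S_{i,k,t}$ contains a permanent number, so it is not a subset of $A$.

Suppose that $W_i$ is infinite. Let $P$ be the set of permanent members of pool $i$, and let $k=|P|$. The pool loses a member infinitely often, so $k\le 2^i$. By Lemma 1, choose $c$ with $c\ge x$ and $c\ge r(x,s)$ for all $x\in P$ and all $s$. Choose $t$ such that
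$$F_{i,s}\cap[0,c]=P\qquad\text{for all }s\ge t.$$

Let $s\ge t$ and $z=a_{i,k,s}$. Then $z>c$, so $z$ is not permanent and is removed at some stage $u\ge s$. Numbers added to the pool in the meantime exceed $z$, so the members of $F_{i,u}$ below $z$ are exactly those of $P$.

Let $x<y$ be the pair chosen at stage $u$. If $z=y$, then $x\in P$ and $y>c\ge r(x,u)$. So $x$ is removed too, contradicting its permanence. Hence $z=x$. The smaller member of the pair is removed only when it enters $A$, so $z\in A$. Thus $S_{i,k,t}\subseteq A$. ∎

*Proof of Theorem 1.* Lemma 1 gives (1). By Lemma 2, the map $W\mapsto p(W)$ sends $\mathcal E$ into $\mathcal E$. It preserves inclusion and is its own inverse. So it is an automorphism, and it is effective with $h=g$. This gives (2).

By Lemma 3, $\mathrm{Inf}$ is c.e. in $H_A$. Since $\mathrm{Inf}$ is not $\Sigma^0_2$, we have $H_A\not\le_T\emptyset'$. This completes the proof of the Cholak–Epstein theorem.

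For the rest of (3), fix $a\notin A$. Given $n$, enumerate $\{a\}$ if $n\in\emptyset'$, and nothing otherwise. This shows that $\emptyset'\le_m H_A$. So the $\Sigma^0_2$ set $\overline{\mathrm{Inf}}$ is also c.e. in $H_A$. Since $H_A$ is c.e. in $A$,
$$\emptyset''\equiv_T\mathrm{Inf}\le_T H_A\le_T A'\le_T\emptyset''.\qquad∎$$

## 3. The separations in every nonlow degree

Let $A$ be c.e., and consider the index set $\{e:W_e\setminus A\text{ is infinite}\}$. The complement $\overline A$ is *semilow$_{1.5}$* if this set is $\Pi^0_2$ (equivalently, $1$-reducible to $\mathrm{Inf}$). It is *semilow$_2$* if this set is computable from $\emptyset''$.

The set $A$ has the *outer splitting property* if each $W_e$ can be split, uniformly in $e$, into disjoint c.e. sets $U,V$ such that $U\setminus A$ is finite, and is nonempty whenever $W_e\setminus A$ is infinite.

Every nonlow c.e. degree contains a c.e. set whose complement is not semilow [8, §IV.4], and even one whose complement is not semilow$_{1.5}$ [3]. Semilow$_{1.5}$ complement implies the outer splitting property [4]. Cholak [1] studied sets that have this property and semilow$_2$ complement. Cholak and Epstein separated these classes as follows.

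**Theorem 2** ([2, Theorems 4.1 and 5.1]). *Let $D$ be a nonlow c.e. set.*

1. *There is a c.e. set $A\equiv_T D$ whose complement is semilow$_{1.5}$ but not semilow.*
2. *There is a c.e. set $A\equiv_T D$ with the outer splitting property whose complement is semilow$_2$ but not semilow$_{1.5}$.*

Their proofs are two tree constructions with nonlow permitting. We instead write down a set $C$ that has the negative property for a reason unaffected by finite changes in each column. We then obtain the positive properties by withholding finitely many numbers from each column, in the spirit of Friedberg's splitting construction.

**Lemma 4.** *For every c.e. set $C$ there is a c.e. set $A\subseteq C$ with $A\le_T C$ such that:*

(a) *$C\setminus A$ has at most $i$ members in column $i$.*

(b) *The set $I=\{e:W_e\setminus A\text{ meets infinitely many columns}\}$ is $\Pi^0_2$.*

(c) *If $C$ is finite or cofinite within each column, then $A$ has the outer splitting property.*

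*Proof.* Let $A_0=\emptyset$. At stage $s$, consider each $q=\langle e,n\rangle$ for which $x_q$ is not yet defined. If $W_{e,s}\setminus A_s$ contains a number in a column of index greater than $q$, let $x_q$ be the least such number. By our conventions, only $q<s$ can qualify. Then enumerate into $A$ every member of $C_s$ other than the numbers $x_q$ defined so far.

No $x_q$ ever enters $A$. So a member of $C_s$ is in $A$ if and only if it is in $A_{s+1}$, which gives $A\le_T C$. Each member of $C\setminus A$ in column $i$ equals $x_q$ for some $q<i$, which gives (a).

For $q=\langle e,n\rangle$, the number $x_q$ is eventually defined if and only if $W_e\setminus A$ meets a column of index greater than $q$. Hence $e\in I$ if and only if $x_{\langle e,n\rangle}$ is eventually defined for every $n$. This gives (b).

For (c), fix $e$ and let $q=\langle e,0\rangle$. If $x_q$ is ever defined, this happens at the first stage $s$ with $x_q\in W_{e,s}$, because it is already eligible then. Process the members of $W_e$ one at a time, in order of appearance. When $x$ first appears in $W_{e,s}$, put it into $U$ if either

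* $x$ is chosen as $x_q$ at stage $s$, or
* $x$ lies in a column $i\le q$, and all numbers of column $i$ previously put into $U$ belong to $A_s$.

Otherwise put $x$ into $V$. Apart from $x_q$, the set $U\setminus A$ lies in columns $0,\dots,q$ and has at most one member in each. So it is finite.

Suppose that $W_e\setminus A$ is infinite but $U\subseteq A$. Then $x_q$ is never defined, so $W_e\setminus A$ has infinitely many members in some column $i\le q$. By (a) and the hypothesis on $C$, the set $A$ is finite in that column. Hence so is $U$, and from some stage on all members of $U$ in that column belong to $A_s$. Every member of $W_e$ in column $i$ that appears after this stage goes into $U$. There are infinitely many of these, a contradiction. ∎

*Proof of Theorem 2.* The set $D'$ is $\Sigma^0_2$, and it is not $\Pi^0_2$ because $D$ is not low. We track it with the usual movable markers (compare [2, §6]). Let $m(i,0)=0$. Let $m(i,s+1)=m(i,s)$ if $\Phi^{D_s}_{i,s}(i)$ converges and $D_{s+1}$ agrees with $D_s$ on its queries. Otherwise let $m(i,s+1)=s+1$.

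The function $m(i,s)$ is nondecreasing in $s$. Write $m(i)\le\infty$ for its limit. Then $m(i)\le n$ if and only if $\Phi^{D_n}_{i,n}(i)$ converges and $D$ agrees with $D_n$ on its queries. Consequently:

* $m(i)<\infty$ if and only if $i\in D'$.
* The relations $n<m(i)$ and $n\ne m(i)$ are computable from $D$.
* Both relations are c.e., being equivalent to $\exists s\,[n<m(i,s)]$ and $\exists s\ge n\,[m(i,s)\ne n]$ respectively.

Define $C$ by
$$\langle 2i,n\rangle\in C\iff\begin{cases}n\ne m(i)&\text{for part (1)},\\ n<m(i)&\text{for part (2)},\end{cases}$$
$$\langle 2i+1,n\rangle\in C\iff n>2i+1\ \text{ or }\ i\in D.$$
In each case $C$ is c.e. and $C\le_T D$. Let $A\le_T C$ be given by Lemma 4. By (a), $i\in D$ if and only if $A$ contains one of the $2i+2$ numbers $\langle 2i+1,n\rangle$ with $n\le 2i+1$. So $A\equiv_T D$.

**Part (1).** By (a), $\overline A$ is finite in every column. Thus $W_e\setminus A$ is infinite exactly when $e\in I$, and $\overline A$ is semilow$_{1.5}$ by (b).

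Let $T_{i,t}=\{\langle 2i,m(i,s)\rangle:s\ge t\}$. If $i\in D'$, then every $T_{i,t}$ contains $\langle 2i,m(i)\rangle$, which is not in $A$. If $i\notin D'$, then $m(i,s)\to\infty$, so $T_{i,t}\subseteq A$ for large $t$. Hence $\overline{D'}$ is c.e. in $H_A$. Since $D'$ is not $\Pi^0_2$, the set $\overline A$ is not semilow.

**Part (2).** By (c), $A$ has the outer splitting property. By (a), $\overline A$ is cofinite in column $2i$ when $i\in D'$, and is finite in all other columns. So column $2i$ has infinite intersection with $\overline A$ if and only if $i\in D'$. Since $D'$ is not $\Pi^0_2$, the set $\overline A$ is not semilow$_{1.5}$.

Finally, $\emptyset''$ can decide whether $W_e\setminus A$ is infinite, as follows. If $e\in I$, it is infinite. Otherwise, search for an $n$ such that $W_e\setminus A$ lies in columns $0,\dots,n$, which is a $\Pi^0_2$ condition. Then $W_e\setminus A$ is infinite if and only if there is an $i\in D'$ with $2i\le n$ such that $W_e$ has infinitely many members in column $2i$. This takes finitely many questions to $\emptyset''$. So $\overline A$ is semilow$_2$. ∎
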